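\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\so}{{\mathcal S_0}}
\newcommand{\U}{\mathcal U}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\graph}{graph}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[CMC foliations by the continuity method]{CMC foliations of open spacetimes by the continuity method}
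\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J60, 53C12, 53C42, 53C50, 58J05}
\keywords{Lorentzian manifold, open spacetimes, CMC foliation, continuity method}

\begin{abstract}
We give a short proof of Gerhardt's theorem that an open spacetime which is asymptotic to a Robertson-Walker spacetime, satisfies an energy condition and has mean curvature barriers carries a unique foliation by spacelike hypersurfaces of constant mean curvature, and that the mean curvature is a time function, which is smooth if the spacetime is. Each leaf is obtained from a coordinate slice by one homotopy along which the linearized operator stays invertible, so that existence and uniqueness are proved together. The argument also admits a negative lower bound for the Ricci curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A foliation by spacelike hypersurfaces of constant mean curvature (CMC) offers a spacetime a notion of time which is determined by the geometry, namely the mean curvature of the leaves. In a Friedmann universe this is a multiple of the Hubble parameter, and one would like to know that it still exists when the universe is homogeneous only near spatial infinity.

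For compact Cauchy hypersurfaces CMC foliations were constructed by Gerhardt \cite{G83}; see \cite{G06} for the case of a negative lower Ricci bound. Single non-compact hypersurfaces of prescribed mean curvature have been found by elliptic methods in \cite{B,AI} and by curvature flows in \cite{GV,T}. In \cite{G21} Gerhardt obtained a CMC foliation for spacetimes $N=I\times\so$, where $\so$ is $\mathbb R^n$ or $\mathbb H^n$, which are spatially asymptotic to a Robertson-Walker spacetime with scale factor $a$. The mean curvature $\hat H=-na'/a$ of the Robertson-Walker slices is required to satisfy
\begin{equation}\label{E:mono}
\hat H'>0.
\end{equation}
His proof, the only one known to us, exhausts $\so$ by balls. It solves the Dirichlet problems by means of boundary gradient estimates, a penalized variational inequality and a Leray-Schauder argument. Height bounds and uniqueness come from maximizing timelike geodesics, and the dependence on time is controlled by a Stampacchia iteration.

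We shall work on all of $\so$ from the outset and need none of these tools. Let $\bar H(t,x)$ be the mean curvature of the slice $\{x^0=t\}$ in $N$. For fixed $t$ we consider the equations
\begin{equation}\label{E:intro}
H=\hat H(t)+s\{\bar H(t,x)-\hat H(t)-\sinh\lam(x^0-t)\},\qquad 0\le s\le 1,
\end{equation}
for a spacelike graph. For $s=0$ this is the CMC equation, and for $s=1$ the slice is the only solution between two barriers. If $\lam$ is large, the right-hand side is non-increasing towards the future, which makes the linearized operator invertible at every such solution. Since these solutions form a compact set, their number does not depend on $s$; hence it is one. The same linear operator then shows that the leaves move strictly and differentiably with $t$.

Several ingredients are borrowed. The barriers $t\pm K/r$ in Section~\ref{S:C0} are those of \cite[Lemma 6.1]{G21}, perturbed as in Omori's maximum principle \cite{O}. The gradient estimate goes back to Bartnik \cite{B}; we give a condensed proof with the test function of \cite{G00,G21}. Deriving the regularity of the time function from the implicit function theorem is standard, cf.\ \cite{MT,G06,G21}. Monotone right-hand sides occur in \cite{EH,T}, and Schoen and Yau \cite{SY} added a term of order zero to Jang's equation in order to invert its linearization. What we contribute is the homotopy \eqref{E:intro} and its use in place of both the Dirichlet problems and the comparison theorem of \cite{G21}. No result of \cite{G21} is used.

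In the following statement $r$ is comparable to the radial distance at infinity. The hypotheses are formulated in Section~\ref{S:not}; they follow from those of \cite{G21}, cf.\ Remark~\ref{R:compare}.

\begin{thm}\label{T:main}
Let $N$ satisfy Assumptions \ref{A:asym} and \ref{A:add} with $3\le m\le\infty$ and $0<\al<1$.
\begin{enumerate}[\upshape(i)]
\item For every $t\in I$ there is a uniformly spacelike hypersurface $M_t=\graph u(t,\cdot)$ over $\so$ with constant mean curvature $\hat H(t)$ such that
\begin{equation}\label{E:decay}
\abs{u(t,\cdot)-t}_{m-1,\al,B_1(x)}\le \frac c{r(x)}.
\end{equation}
If the decay assumption is understood to include the highest H\"older seminorms, then \eqref{E:decay} holds with $m$ in place of $m-1$.
\item The $M_t$ foliate $N$. Every spacelike $C^2$ graph over $\so$ which has constant mean curvature, and on which $x^0$ stays in a compact subset of $I$, is one of the $M_t$.
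\item The function $u$ is of class $C^{m-2}$ in $(t,x)$, $D_tu>0$, and
\begin{equation}\label{E:reg}
D_t^ku\in C^{m-k,\al}(\so)\qquad\forall\,0\le k\le m-2.
\end{equation}
The mean curvature $\tau$ of the leaves is a time function of class $C^{m-2}$ with timelike gradient. In particular, $u$ and $\tau$ are smooth if $m=\infty$.
\end{enumerate}
The bounds in \eqref{E:decay} and \eqref{E:reg} are locally uniform in $t$.
\end{thm}

This contains \cite[Theorem 1.1]{G21}, where $u$ is of class $C^{m-3,1}$ in $t$ and $k\le m-3$.

\section{Notations, assumptions and elliptic tools}\label{S:not}

Let $\so$ be $\mathbb R^n$ or $\mathbb H^n$, $n\ge2$, with its standard metric $\tilde\s$ and connection $D$. If $\rho$ is the distance from a fixed point, the smooth function $r=(1+\rho^2)^{1/2}$ satisfies
\begin{equation}\label{E:r}
\abs{Dr}+\abs{D^2r}\le c.
\end{equation}
Balls and H\"older norms refer to $\tilde\s$, or to $(dx^0)^2+\tilde\s$ on $I\times\so$. We write $C^{k,\al}(\so)$ for the Banach space with norm $\abs w_{k,\al}=\sup_x\abs w_{k,\al,B_1(x)}$.

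Let $I=(t_-,t_+)$. A \emph{slab} is a set $J\times\so$, where $J$ always denotes a compact subinterval of $I$. On $N=I\times\so$ we have the metrics
\begin{equation}
\bar g=e^{2\psi}\{-(dx^0)^2+\s_{ij}(x^0,x)dx^idx^j\},\qquad \hat g=-(dx^0)^2+a^2(x^0)\tilde\s,
\end{equation}
and $x^0$ increases towards the future. Geometric quantities refer to $\bar g$ unless they carry a hat.

For a spacelike hypersurface $M$, $\nu$ is the past directed unit normal, $g_{ij}$ the induced metric and $A=(h_{ij})$ the second fundamental form; $H=g^{ij}h_{ij}$. The symbols $\nabla$, $\Delta$ and $\norm\cdot$ refer to $g_{ij}$. Indices denote covariant derivatives, Greek ones in $N$ and Latin ones in $M$. The equations of Gau{\ss} and Weingarten and the traced Codazzi equation read
\begin{equation}\label{E:GWC}
x^\al_{ij}=h_{ij}\nu^\al,\qquad \nu^\al_i=h_i^kx^\al_k,\qquad \nabla^ih_{ik}=H_k+\bar R_{\al\bet}\nu^\al x^\bet_k.
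\end{equation}

The graph of $u$ is spacelike if $\abs{Du}_\s^2=\s^{ij}(u,x)u_iu_j<1$. We then call $u$ spacelike and put
\begin{equation}
\tilde v=(1-\abs{Du}_\s^2)^{-1/2},\qquad \Theta=e^{-\psi}\tilde v.
\end{equation}
Uniformly spacelike means that $\tilde v$ is bounded. We have
\begin{equation}\label{E:nu}
g_{ij}=e^{2\psi}(\s_{ij}-u_iu_j),\qquad \nu=-\Theta\,(1,\s^{ij}u_j),\qquad \norm{\nabla u}^2=\Theta^2-e^{-2\psi},
\end{equation}
and the mean curvature of the graph is
\begin{equation}\label{E:H}
H(u)=-a^{ij}(x,u,Du)D_iD_ju+b(x,u,Du),\qquad a^{ij}=e^\psi\tilde v g^{ij}.
\end{equation}
Here $a^{ij}(x,z,p)$ and $b(x,z,p)$ are smooth functions of $p$, $\abs p_\s<1$, and of the values of $\bar g$ and its first derivatives at $(z,x)$. Moreover, $b(x,z,0)=\bar H(z,x)$ is the mean curvature of the slices. Since $a^{ij}$ is positive definite, spacelike $C^2$ functions satisfy
\begin{equation}\label{E:touch}
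u\le w,\quad u(x_0)=w(x_0)\quad\Longrightarrow\quad H(u)\ge H(w)\ \text{ at }x_0.
\end{equation}

\begin{assumption}[Asymptotic behaviour]\label{A:asym}
The scale factor $a>0$ is locally of class $C^{m-1,\al}$ and satisfies \eqref{E:mono}. For every $J$ there is a constant $c$ such that, for all $x\in\so$,
\begin{equation}\label{E:asym}
\abs{\bar g}_{m-1,\al,J\times B_1(x)}\le c,\qquad \abs{\bar g-\hat g}_{m-1,J\times B_1(x)}\le\frac c{r(x)}.
\end{equation}
If $m=\infty$, this is required for every finite $m$.
\end{assumption}

It suffices to treat finite $m$. In a slab, $\psi$ is bounded, $\s_{ij}$ is uniformly equivalent to $\tilde\s$, and
\begin{equation}\label{E:Hasym}
\abs{\bar H-\hat H}_{m-2,J\times B_1(x)}\le\frac c{r(x)}.
\end{equation}
For $z\in J$ and $\abs p_\s\le1-\delta$ the coefficients in \eqref{E:H} are bounded in $C^{m-2,\al}$, and $a^{ij}$ is uniformly positive definite. We denote the limits of $\hat H$ at $t_\pm$, which may be infinite, by $H_\pm$.

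\begin{assumption}[Curvature and barriers]\label{A:add}
All timelike unit vectors $\nu$ in $N$ satisfy
\begin{equation}\label{E:ric}
\bar R_{\al\bet}\nu^\al\nu^\bet\ge-\tfrac1n\hat H(t)^2\qquad\forall\,t\in I.
\end{equation}
There are spacelike functions $\psi_k\in C^2_{\mathrm{loc}}(\so)$, $k\in\mathbb Z$, each with graph in a slab, such that $H_-<\inf H(\psi_k)\le\sup H(\psi_k)<H_+$ and
\begin{equation}\label{E:bar}
\begin{aligned}
\inf\psi_k&\to t_+,&\qquad \inf H(\psi_k)&\to H_+&&\text{as }k\to\infty,\\
\sup\psi_k&\to t_-,&\qquad \sup H(\psi_k)&\to H_-&&\text{as }k\to-\infty.
\end{aligned}
\end{equation}
\end{assumption}

\begin{definition}
A pair of indices $(k,l)$ \emph{encloses} $t\in I$ if
\begin{equation}
\sup\psi_k<t<\inf\psi_l,\qquad \sup H(\psi_k)<\hat H(t)<\inf H(\psi_l).
\end{equation}
\end{definition}

By \eqref{E:bar}, all points of a given $J$ are enclosed by $(-l,l)$ when $l$ is large.

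\begin{rem}\label{R:compare}
Let us compare this with \cite[Section 2]{G21}, where $N$ is also supposed to be globally hyperbolic and $n\ge3$. The barriers there have the properties listed above. The decay is stated for $e^\psi-1$, for the metrics of the slices, and for their second fundamental forms and Christoffel symbols. This gives the second inequality in \eqref{E:asym}, because $\partial_0\bar g_{ij}=-2e^\psi\bar h_{ij}$ and $D\bar g_{ij}$ is a contraction of $\bar g_{ij}$ with the difference of the Christoffel symbols. The first inequality is the meaning of ``class $C^{m,\al}$'' with uniform bounds, cf.\ \cite[Section 8]{G21}.

The curvature hypothesis in \cite{G21} is that $\norm A^2+\bar R_{\al\bet}\nu^\al\nu^\bet\ge0$ on every spacelike $C^2$ hypersurface. Testing it with a small hypersurface which, at a given point, has normal $\nu$ and $h_{ij}=\frac1n\hat H(t)g_{ij}$ yields \eqref{E:ric}. Testing it with $h_{ij}=0$ shows that it even forces $\bar R_{\al\bet}\nu^\al\nu^\bet\ge0$. Thus \eqref{E:ric} is weaker: it allows $\bar R_{\al\bet}\nu^\al\nu^\bet\ge-\Lambda$ whenever $\hat H^2\ge n\Lambda$.
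\end{rem}

Apart from the maximum principle we use two facts from elliptic theory. In both, $B'$ is a ball concentric with, and smaller than, the ball $B$. The constants depend only on the radii and on the bounds mentioned.

\begin{enumerate}[(E1)]
\item \emph{Schauder theory} \cite[Chapter 6]{GT}. Let $L$ be a uniformly elliptic linear operator with coefficients bounded in $C^{k,\ga}(B)$, $0<\ga<1$. If $w\in C^2(B)$ and $Lw\in C^{k,\ga}(B)$, then
\[
\abs w_{k+2,\ga,B'}\le c(\abs w_{0,B}+\abs{Lw}_{k,\ga,B}).
\]
If $L=-\Delta+q$ with $q\ge0$, the Dirichlet problem in $B$ with zero boundary values is solvable for every right-hand side in $C^{0,\ga}(\bar B)$.
\item \emph{The Ladyzhenskaya-Ural'tseva estimate} \cite[Theorem 13.6]{GT}. Let $u\in C^2(B)$ solve $a^{ij}(x,u,Du)D_iD_ju=b(x,u,Du)$, with a bound on $\abs u_{1,B}$. Suppose that, in a neighbourhood of fixed size of the range of $(x,u,Du)$, $a^{ij}$ is uniformly positive definite and bounded in $C^1$, and $b$ is continuous and bounded. Then $\abs u_{1,\ga,B'}\le c$ for some $\ga>0$ depending on these bounds.
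\end{enumerate}

By \emph{interpolation} we mean that a function which is bounded in $C^{k,\al}(B)$ and small in $C^0(B)$ is small in every strictly weaker H\"older norm.

Finally, fix $\al'\in(0,\al)$, and let $\U\subset C^{2,\al'}(\so)$ be the open set of uniformly spacelike functions whose graph lies in a slab.

\begin{lem}\label{L:diff}
The map $H:\U\to C^{0,\al'}(\so)$ is of class $C^{m-2}$. So is $u\mapsto f(u,\cdot)$, if $f$ is bounded in $C^{m-2,\al}$ on every slab.
\end{lem}

\begin{proof}
Let $G(x,z,p)$ be one of $a^{ij}$, $b$, $f$, or one of their derivatives with respect to $(z,p)$ of order at most $m-2$. The map $u\mapsto G(\cdot,u,Du)$ is continuous from $\U$ into $C^0(\so)$ and locally bounded in $C^{0,\al}(\so)$. By interpolation it is continuous into the Banach algebra $C^{0,\al'}(\so)$. Taylor's formula with integral remainder now gives the claim.
\end{proof}

\section{\texorpdfstring{$C^0$}{C0}-estimates at infinity}\label{S:C0}

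Condition \eqref{E:mono} forces a graph in a slab to approach the slice singled out by its mean curvature. No gradient bound is needed for this.

\begin{lem}\label{L:decay}
Let $u\in C^2_{\mathrm{loc}}(\so)$ be spacelike with values in $J$, and let $t\in J$, $c_1\ge0$. There is $K=K(J,c_1)$ such that
\begin{align}
H(u)\le\hat H(t)+c_1/r\ \text{ in }\{u>t\}\quad&\Longrightarrow\quad u\le t+K/r,\\
H(u)\ge\hat H(t)-c_1/r\ \text{ in }\{u<t\}\quad&\Longrightarrow\quad u\ge t-K/r.
\end{align}
\end{lem}

\begin{proof}
The two statements are exchanged by reversing time, so we prove the first. Let $d$ be the length of $J$ and $c_0=\min_J\hat H'>0$. For $\e>0$ put $\zeta=K/r+\e r$. By \eqref{E:r},
\begin{equation}
\abs{D\zeta}+\abs{D^2\zeta}\le c\,\zeta/r;
\end{equation}
here and below $c$ does not depend on $K$ or $\e$.

Suppose that $u-t-\zeta$ is positive somewhere. It then attains a positive maximum at a point $x_0$, where
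\begin{equation}
K/r<\zeta<u-t\le d,\qquad Du=D\zeta,\qquad D^2u\le D^2\zeta.
\end{equation}
At this point $\abs{D\zeta}+\abs{D^2\zeta}\le cd/r\le cd^2/K$, so that $\abs{Du}_\s\le\frac12$ if $K$ is large. From \eqref{E:H} and \eqref{E:Hasym} we obtain at $x_0$
\begin{equation}
H(u)\ge\bar H(u,x_0)-\frac cr\ge\hat H(u)-\frac cr\ge\hat H(t)+\frac{c_0K-c}r,
\end{equation}
contrary to the hypothesis if $c_0K>c+c_1$. Hence $u\le t+\zeta$, and we let $\e\to0$.
\end{proof}

\section{Gradient estimates}\label{S:C1}

The aim of this section is the following estimate.

\begin{thm}\label{T:grad}
Let $u\in C^3_{\mathrm{loc}}(\so)$ be a spacelike solution of $H(u)=f(u,x)$ with values in $J$, and let $Du\to0$ at infinity. Then $\tilde v\le c$, where $c$ depends only on $J$ and on the $C^1$ norm of $f$ in $J\times\so$.
\end{thm}

We first derive two differential inequalities, with constants depending on the same quantities.

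\begin{lem}\label{L:theta}
On $M=\graph u$ we have
\begin{equation}\label{E:ineq}
\abs{\Delta u}\le c\Theta^2,\qquad \Delta\log\Theta\ge-c\Theta^2-c\Theta\norm{\nabla\log\Theta}.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=-dx^0$, so that $\Theta=\eta_\al\nu^\al$ and $u_i=-\eta_\al x^\al_i$. Differentiating with the help of \eqref{E:GWC} gives
\begin{equation}
u_{ij}=-\eta_{\al\bet}x^\al_ix^\bet_j-\Theta h_{ij},\qquad \Theta_i=\eta_{\al\bet}\nu^\al x^\bet_i-h_i^ku_k,
\end{equation}
and then
\begin{equation}
\begin{aligned}
\Delta\Theta={}&\Theta\norm A^2+2h^{ij}\eta_{\al\bet}x^\al_ix^\bet_j+f\eta_{\al\bet}\nu^\al\nu^\bet\\
&+g^{ij}\eta_{\al\bet\ga}\nu^\al x^\bet_ix^\ga_j-(f_\bet+\bar R_{\al\bet}\nu^\al)x^\bet_k\nabla^ku.
\end{aligned}
\end{equation}
The ambient tensors in these formulas are bounded in the slab. By \eqref{E:nu}, $\Theta\ge1/c$ and $\norm{\nabla u}\le\Theta$. The normal $\nu$ and all unit tangent vectors of $M$ therefore have length at most $c\Theta$ with respect to $(dx^0)^2+\tilde\s$. This proves the first inequality in \eqref{E:ineq}, and it shows that, for a fixed $c\ge1$,
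\begin{equation}
P:=\norm{\nabla\log\Theta}\le\norm A+c\Theta=:Q
\end{equation}
and
\begin{equation}
\Theta^{-1}\Delta\Theta\ge\norm A^2-c\norm A\Theta-c\Theta^2\ge Q^2-3c\Theta Q.
\end{equation}
Since $Q\ge P\ge0$, we have $Q^2-P^2\ge(Q-P)^2$, and hence
\begin{equation}
\begin{aligned}
\Delta\log\Theta=\Theta^{-1}\Delta\Theta-P^2&\ge(Q-P)^2-3c\Theta(Q-P)-3c\Theta P\\
&\ge-\tfrac94c^2\Theta^2-3c\Theta P.
\end{aligned}
\end{equation}
This is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:grad}]
Let $J=[t_1,t_2]$, let $c\ge1$ be the constant in \eqref{E:ineq}, and put
\begin{equation}
\kappa=6c,\qquad E=e^{\kappa(u-t_1)}\ge1,\qquad w=\log\Theta+E.
\end{equation}
At a maximum point of $w$ we have $\norm{\nabla\log\Theta}=\kappa E\norm{\nabla u}\le\kappa E\Theta$, and therefore
\begin{equation}
0\ge\Delta w\ge\kappa E(\kappa\norm{\nabla u}^2-3c\Theta^2).
\end{equation}
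Thus $\norm{\nabla u}^2\le\frac12\Theta^2$, which by \eqref{E:nu} means $\tilde v^2\le2$ at that point. If $w$ has no maximum, its supremum is approached at infinity, where $\tilde v\to1$. In both cases
\begin{equation}
\sup w\le\log\sqrt2+\sup_{J\times\so}\abs\psi+e^{\kappa(t_2-t_1)},
\end{equation}
and this bounds $\tilde v$.
\end{proof}

\begin{cor}\label{C:est}
Let $u\in\U$ solve $H(u)=f(u,x)$, take its values in $J$, and tend to a constant at infinity. Then
\begin{equation}
\sup\tilde v+\abs u_{m,\al}\le c,
\end{equation}
where $c$ depends only on $J$ and on the $C^{m-2,\al}$ norm of $f$ in $J\times\so$.
\end{cor}

\begin{proof}
By (E1), $u\in C^3_{\mathrm{loc}}(\so)$, and by interpolation $Du\to0$ at infinity. So Theorem~\ref{T:grad} bounds $\tilde v$, and the equation is uniformly elliptic. Now (E2) bounds $\abs u_{1,\ga}$. Repeated application of (E1) to the linear equation $-a^{ij}D_iD_ju=f-b$ bounds $\abs u_{m,\al}$.
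\end{proof}

\section{Existence and uniqueness of the leaves}\label{S:ex}

Let $u\in\U\cap C^{3,\al}(\so)$ solve $H(u)=f(u,x)$. A variation $u+\e w$ moves the graph with velocity
\begin{equation}
w\,\partial_0=-\f\nu+X,\qquad \f=e^\psi\tilde vw,
\end{equation}
where $X$ is tangential. The first variation of $H$ is
\begin{equation}
-\Delta\f+(\norm A^2+\bar R_{\al\bet}\nu^\al\nu^\bet)\f+X(H),
\end{equation}
cf.\ \cite{B} or \cite[Section 2.3]{CP}. This pointwise formula involves two derivatives of $\bar g$ and $w$ and three of $u$, so it is valid under our regularity assumptions. The variation of $f$ is $-f_\al\nu^\al\f+X(f)$, and $X(H)=X(f)$ because $H=f$ on the graph. Hence the derivative of $u\mapsto H(u)-f(u,\cdot)$ is
\begin{equation}\label{E:lin}
w\mapsto L(e^\psi\tilde vw),\qquad L=-\Delta+q,\qquad q=\norm A^2+\bar R_{\al\bet}\nu^\al\nu^\bet+f_\al\nu^\al.
\end{equation}
Multiplication by $e^\psi\tilde v$ is an automorphism of $C^{2,\al'}(\so)$. The metric $g_{ij}$ is uniformly equivalent to $\tilde\s$ and bounded in $C^{2,\al}$.

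\begin{lem}\label{L:lin}
Let $q\in C^{0,\al'}(\so)$ be non-negative, and let $q\ge c_0>0$ outside a ball $B_R$. Then $L:C^{2,\al'}(\so)\to C^{0,\al'}(\so)$ is an isomorphism, and $L\f\ge0$ implies $\f\ge0$.
\end{lem}

\begin{proof}
Solve $-\Delta\zeta=1$ in $B_{R+1}$ with zero boundary values and multiply by a cut-off function. This gives a compactly supported $\zeta\ge0$ with $-\Delta\zeta=1$ in $B_R$. For small $\delta>0$ the bounded function $\omega=1+\delta\zeta$ satisfies
\begin{equation}
L\omega\ge\delta\qquad\text{in }\so.
\end{equation}
Since $\Delta r$ is bounded, $L(\omega+\e r)>0$ for some $\e>0$.

Let $\f\in C^{2,\al'}(\so)$ satisfy $L\f\ge0$, and let $\theta>0$. The function $\f+\theta(\omega+\e r)$ is a strict supersolution which tends to $+\infty$. It cannot have a negative minimum, so it is non-negative. Letting $\theta\to0$ gives $\f\ge0$. In particular, $L$ is injective.

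Given $h\in C^{0,\al'}(\so)$, solve $L\f_j=h$ in $B_j$ with zero boundary values. The maximum principle yields $\abs{\f_j}\le\delta^{-1}\abs h_0\,\omega$. By (E1) a subsequence converges locally to a solution of $L\f=h$ with $\abs\f_{2,\al'}\le c\abs h_{0,\al'}$.
\end{proof}

Now fix $t\in I$ and a pair $(k,l)$ enclosing $t$. Let $J$ contain the ranges of $\psi_k$ and $\psi_l$, and define
\begin{equation}
F(x^0,x)=\bar H(t,x)-\hat H(t)-\sinh\lam(x^0-t).
\end{equation}

\begin{lem}\label{L:F}
If $\lam$ is large, the following holds in $J\times\so$.
\begin{enumerate}[\upshape(a)]
\item $F\ge0$ on $\graph\psi_k$, and $F\le0$ on $\graph\psi_l$.
\item $F_\al\nu^\al\ge\frac2n\abs{\hat H(t)F}$ for every past directed timelike unit vector $\nu$.
\item $\bar H-\hat H(t)-F$ vanishes for $x^0=t$ and is strictly increasing in $x^0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\bar H$ is bounded in $C^1(J\times\so)$. This gives (a), since the barriers keep a positive distance from $\{x^0=t\}$, and it gives (c) as soon as $\lam>\sup\abs{\partial_0\bar H}$. For (b), write $\nu=-\Theta(1,\xi)$ with $\abs\xi_\s<1$ and $\Theta\ge e^{-\psi}$. With $c$ independent of $\lam$, and $\lam>c$,
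\begin{equation}
F_\al\nu^\al=\Theta\{\lam\cosh\lam(x^0-t)-\xi^iD_i\bar H(t,x)\}\ge\frac{\lam-c}c\cosh\lam(x^0-t),
\end{equation}
whereas $\abs F\le c\cosh\lam(x^0-t)$.
\end{proof}

We fix such a $\lam$ and consider the equations \eqref{E:intro}, that is,
\begin{equation}\label{E:hom}
H(u)=f_s(u,x),\qquad f_s=\hat H(t)+sF,\qquad 0\le s\le1.
\end{equation}

\begin{thm}\label{T:hom}
For every $s\in[0,1]$ the equation \eqref{E:hom} has exactly one solution $u\in\U$ with $\psi_k\le u\le\psi_l$. At this solution the operator $L$ in \eqref{E:lin} satisfies the hypotheses of Lemma~\ref{L:lin}.
\end{thm}

\begin{proof}
Let $\Sigma\subset[0,1]\times\U$ be the set of all solutions $(s,u)$ with $\psi_k\le u\le\psi_l$.

(i) \emph{$\Sigma$ is compact.} By \eqref{E:Hasym}, $sF\le c/r$ where $x^0>t$, and $sF\ge-c/r$ where $x^0<t$. Lemma~\ref{L:decay} and Corollary~\ref{C:est} therefore give
\begin{equation}\label{E:Sigma}
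\abs{u-t}\le K/r,\qquad \sup\tilde v+\abs u_{m,\al}\le c
\end{equation}
uniformly on $\Sigma$. By interpolation, $\abs{u-t}_{2,\al',B_1(x)}\to0$ as $r(x)\to\infty$, again uniformly on $\Sigma$. Together with the Arzel\`a-Ascoli theorem this shows that every sequence in $\Sigma$ has a subsequence converging in $[0,1]\times C^{2,\al'}(\so)$. The limit belongs to $\Sigma$ by \eqref{E:Sigma}.

(ii) \emph{The solutions stay away from the barriers.} Let $(s,u)\in\Sigma$. At a point where $u=\psi_l$, \eqref{E:touch} and Lemma~\ref{L:F}(a) would give
\begin{equation}
H(u)\ge H(\psi_l)>\hat H(t)\ge f_s(u,x),
\end{equation}
which is absurd. As $u$ tends to $t<\inf\psi_l$ at infinity, $\inf(\psi_l-u)>0$. In the same way $\inf(u-\psi_k)>0$. Thus every solution of \eqref{E:hom} close to a point of $\Sigma$ belongs to $\Sigma$.

(iii) \emph{The linearization is invertible.} From $\norm A^2\ge\frac1nH^2$, \eqref{E:ric} and Lemma~\ref{L:F}(b) we obtain
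\begin{equation}
q\ge\tfrac1n(\hat H(t)+sF)^2-\tfrac1n\hat H(t)^2+\tfrac2ns\abs{\hat H(t)F}\ge0.
\end{equation}
At infinity, $u-t$ and $\bar g-\hat g$ tend to zero together with their first and second derivatives. Hence $\norm A^2+\bar R_{\al\bet}\nu^\al\nu^\bet$ tends to its value on the Robertson-Walker slice,
\begin{equation}
n\Big(\frac{a'}a\Big)^2-n\frac{a''}a=\hat H'(t)>0.
\end{equation}
Since $F_\al\nu^\al\ge0$, we have $q\ge\frac12\hat H'(t)$ outside a ball. Finally, $q\in C^{0,\al}(\so)$ by \eqref{E:Sigma}, so Lemma~\ref{L:lin} applies.

(iv) \emph{For $s=1$ the only solution is $u\equiv t$.} The constant $t$ is a solution. Let $(1,u)\in\Sigma$. If $\sup u>t$, the supremum is attained at some $x_0$. There \eqref{E:touch} and Lemma~\ref{L:F}(c) give
\begin{equation}
H(u)\ge\bar H(u,x_0)>\hat H(t)+F(u,x_0),
\end{equation}
a contradiction. Likewise $\inf u\ge t$.

By (ii), (iii), Lemma~\ref{L:diff} and the implicit function theorem, the projection $\Sigma\to[0,1]$ is a local homeomorphism. Since $\Sigma$ is compact, the fibres are finite and their cardinality is locally constant. By (iv) it equals one.
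\end{proof}

\begin{cor}\label{C:leaf}
For every $t\in I$ there is exactly one $u(t)=u(t,\cdot)\in\U$ with mean curvature $\hat H(t)$. If $(k,l)$ encloses $t$, then
\begin{equation}\label{E:between}
\psi_k\le u(t)\le\psi_l.
\end{equation}
Moreover, locally uniformly in $t$,
\begin{equation}\label{E:leaf}
\abs{u(t)-t}\le K/r,\qquad \sup\tilde v+\abs{u(t)}_{m,\al}\le c.
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:hom} with $s=0$. Any two solutions in $\U$ lie between $\psi_{-l}$ and $\psi_l$ for large $l$, so they coincide. This proves uniqueness and \eqref{E:between}. As one pair encloses all $t$ in a compact interval, \eqref{E:leaf} follows from Lemma~\ref{L:decay} and Corollary~\ref{C:est}.
\end{proof}

\section{The leaves form a foliation and their mean curvature is a time function}\label{S:fol}

We write $M_t=\graph u(t)$ and prove the remaining assertions of Theorem~\ref{T:main}.

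\begin{lem}\label{L:time}
The function $u$ is of class $C^{m-2}$ in $I\times\so$, it satisfies \eqref{E:reg} with locally uniform bounds, and $\dot u=D_tu>0$.
\end{lem}

\begin{proof}
By Theorem~\ref{T:hom}, the derivative $H'(u(t))$ of the map in Lemma~\ref{L:diff} is invertible. The implicit function theorem, applied to $H(u)=\hat H(t)$, and the uniqueness in Corollary~\ref{C:leaf} show that
\begin{equation}\label{E:curve}
t\mapsto u(t)\quad\text{belongs to}\quad C^{m-2}(I,C^{2,\al'}(\so)).
\end{equation}
Differentiating the equation we find $L\f=\hat H'(t)$ for $\f=e^\psi\tilde v\dot u$. Hence $L(\f-\hat H'(t)/\sup q)\ge0$, and Lemma~\ref{L:lin} gives
\begin{equation}
\f\ge\hat H'(t)/\sup q>0.
\end{equation}

We prove \eqref{E:reg} by induction on $k$, the case $k=0$ being \eqref{E:leaf}. For $1\le k\le m-2$, differentiating $k$ times in $t$ yields
\begin{equation}
H'(u)D_t^ku=\hat H^{(k)}(t)+P_k.
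\end{equation}
Here $P_k$ is a polynomial in the spatial derivatives of order at most two of $D_t^ju$, $0\le j<k$, and in the derivatives of order at most $k$ of $a^{ij}$ and $b$, evaluated at $(x,u,Du)$. By induction, $P_k$ is bounded in $C^{m-2-k,\al}(\so)$. The coefficients of $H'(u)$ are bounded in $C^{m-3,\al}(\so)$, and $\abs{D_t^ku}_0$ is bounded by \eqref{E:curve}. So (E1) bounds $\abs{D_t^ku}_{m-k,\al}$, locally uniformly in $t$.

By interpolation, $t\mapsto D_t^ku$ is then continuous into $C^{m-k}(\so)$. Thus all mixed derivatives of $u$ of order at most $m-2$ exist and are continuous.
\end{proof}

\begin{thm}\label{T:fol}
The hypersurfaces $M_t$ foliate $N$, and their mean curvature $\tau$ is a time function of class $C^{m-2}$ with timelike gradient.
\end{thm}

\begin{proof}
Fix $k$. Every $t$ close to $t_+$ is enclosed by $(k,l)$ for some $l$, and then $u(t)\ge\psi_k$ by \eqref{E:between}. In view of \eqref{E:bar}, $\inf u(t)\to t_+$ as $t\to t_+$. Similarly, $\sup u(t)\to t_-$ as $t\to t_-$. Since $\dot u>0$, the map
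\begin{equation}
(t,x)\mapsto(u(t,x),x)
\end{equation}
is a $C^{m-2}$ diffeomorphism of $I\times\so$ onto $N$. Let $T$ be the first component of its inverse. Then $\tau=\hat H\circ T$ is of class $C^{m-2}$, and along $M_t$
\begin{equation}
d\tau=\frac{\hat H'(t)}{\dot u}\,(dx^0-u_idx^i).
\end{equation}
As $\abs{Du}_\s<1$, this covector is timelike and positive on future directed causal vectors.
\end{proof}

\begin{thm}\label{T:uniq}
Let $w\in C^2_{\mathrm{loc}}(\so)$ be spacelike with constant mean curvature $h$, and let its graph lie in a slab. Then $w=u(t)$ for some $t\in I$.
\end{thm}

\begin{proof}
If $h\le H_-$, Lemma~\ref{L:decay} would give $\limsup_{r\to\infty}w\le t$ for every $t\in I$, which is impossible in a slab. The case $h\ge H_+$ is excluded in the same way. Hence $h=\hat H(t)$ for some $t$, and $w\to t$ at infinity by the same lemma.

For small $\e>0$ we then have $u(t-\e)<w<u(t+\e)$ outside a compact set, so $T(w(x),x)$ also tends to $t$. If this function exceeded $t$ somewhere, it would attain a maximum $t'>t$. Then $w\le u(t')$ with equality at a point, and \eqref{E:touch} would give $\hat H(t)\ge\hat H(t')$, contrary to \eqref{E:mono}. A minimum below $t$ is equally impossible. Thus $w=u(t)$.
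\end{proof}

It remains to show that the derivatives of $u(t)-t$ decay.

\begin{lem}\label{L:higher}
The estimate \eqref{E:decay} holds. If $J$ contains $t$ and the range of $u(t)$, then also
\begin{equation}\label{E:top}
\abs{u(t)-t}_{m,\al,B_1(x)}\le\frac c{r(x)}+c\,\abs{\bar H-\hat H}_{m-2,\al,J\times B_2(x)}.
\end{equation}
The constants are locally uniform in $t$.
\end{lem}

\begin{proof}
By \eqref{E:H}, $w=u(t)-t$ solves
\begin{equation}\label{E:w}
-a^{ij}D_iD_jw+b^iD_iw+b^0w=-(\bar H-\hat H)(u,\cdot),
\end{equation}
where
\begin{equation}
b^i=\int_0^1b_{p_i}(x,u,\theta Du)\,d\theta,\qquad b^0=\int_0^1\hat H'(t+\theta w)\,d\theta.
\end{equation}
By \eqref{E:leaf}, and because $b$ depends smoothly on $p$, the coefficients $a^{ij}$ and $b^i$ are bounded in $C^{m-2,\al}$, while $b^0$ is bounded in $C^{m-3,\al}$. Now (E1), \eqref{E:Hasym} and \eqref{E:leaf} give $\abs w_{m-1,\al,B_2(x)}\le c/r(x)$, and hence \eqref{E:decay}.

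The function $b^0w=\hat H(u)-\hat H(t)$ has gradient $\hat H'(u)Dw$, so its norm in $C^{m-2,\al}(B_2(x))$ is at most $c/r(x)$. Moving it to the right-hand side of \eqref{E:w} and applying (E1) once more gives \eqref{E:top}.
\end{proof}

\begin{rem}
If the second norm in \eqref{E:asym} includes the H\"older seminorm, the right-hand side of \eqref{E:top} is at most $c/r(x)$. This is the estimate of \cite[Theorem 6.3]{G21}, whose proof uses the decay of $\bar H-\hat H$ in the same H\"older norm. That decay cannot be dispensed with: by \eqref{E:w}, the decay of $u(t)-t$ in $C^{m,\al}$ implies the decay of $\bar H-\hat H$ along $M_t$ in $C^{m-2,\al}$. Nothing else in Theorem~\ref{T:main} depends on it.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (i) follows from Corollary~\ref{C:leaf} and Lemma~\ref{L:higher}, part (ii) from Theorems~\ref{T:fol} and~\ref{T:uniq}, and part (iii) from Lemma~\ref{L:time} and Theorem~\ref{T:fol}. The leaves do not depend on $m$, so for $m=\infty$ these results apply with every finite $m$.
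\end{proof}

\end{document}
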